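# The Turán threshold of the linear 4-cycle in random triple systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the largest subgraph of the random 3-graph $G^3_{n,p}$ with no linear 4-cycle has $(1+o(1))p\binom n2$ edges when $p\gg n^{-5/8}$, and that this threshold is best possible. This disproves a conjecture of Mubayi and Yepremyan, which places the transition at $n^{-2/3}$. For $p=n^{-x}$, their conjectured formula fails exactly when $5/8<x<5/6$. The lower bounds come from two algebraic constructions of graphs with many triangles and few 4-cycles.

## 1. Introduction

The linear 4-cycle $C_4^3$ is the 3-graph with edges $123,345,567,781$. The random 3-graph $G^3_{n,p}$ contains each triple of $[n]$ independently with probability $p$. We write
$$X=\operatorname{ex}(G^3_{n,p},C_4^3)$$
for the largest number of edges in a $C_4^3$-free subgraph. The notation $f\ll g$ means $f=o(g)$, and a.a.s. means with probability tending to 1.

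### Previous results

For $p=1$, Kostochka, Mubayi and Verstraëte [7] determined $X$ for large $n$. It is $(1+o(1))\binom n2$, so the star of all triples through one vertex is asymptotically optimal. For $n^{-3}\ll p\ll n^{-5/3}$, almost all edges can be kept.

For $p\ge n^{-5/3}$, the deletion method gives $X\ge n^{4/3-o(1)}$, and the star gives $X\ge(1-o(1))p\binom n2$. Mubayi and Yepremyan [9] conjectured that these constructions are essentially optimal, that is, a.a.s.
$$X=n^{o(1)}\max\{n^{4/3},\,pn^2\}.\tag{1}$$

The analogue of (1) is true for all linear even cycles of every uniformity $r\ge4$, by Nie [11] and, independently, Mubayi and Yepremyan [10]. Nie and Spiro [13] proved such a formula for a large class of Sidorenko hypergraphs expanded to high uniformity. They asked for which Sidorenko hypergraphs it holds in every uniformity $r$ where the Turán number of the expansion is $\Theta(n^{r-1})$, and noted that no negative example was known [14, Question 1].

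For $C_4^3$, the two lower bounds above were the best known. The best upper bound, due to Nie [11] and also stated in [12], is
$$X\le(\log n)^{O(1)}\max\{n^{4/3},\,p^{1/5}n^{3/2}\}+O(pn^2).$$
It proves (1) outside the interval $n^{-5/6}<p<n^{-5/8}$.

### New results

**Theorem 1.** Let $p\ge n^{-5/3}$. The following hold a.a.s.

- (a) If $p\gg n^{-5/8}$, then $X=(1+o(1))p\binom n2$.
- (b) If $p=\Theta(n^{-5/8})$, then $X=\Theta(n^{11/8})$.
- (c) If $p\ll n^{-5/8}$, then $X\gg pn^2$.
- (d) If $p=n^{-x}$ for a fixed $x\in[0,5/3]$, then (1) holds if and only if $x\notin(5/8,5/6)$.

Thus the conjecture fails throughout the interval in which it was open. The range where $X=n^{4/3+o(1)}$ ends at exponent $5/6$, and the range where the star is optimal begins at exponent $5/8$. Also, $C_4$ is a negative example for the question of Nie and Spiro.

Our lower bounds are attained by subgraphs of girth at least five. A *Berge $k$-cycle* consists of distinct core vertices $v_1,\dots,v_k$ and distinct edges $e_1,\dots,e_k$ with $v_i,v_{i+1}\in e_i$, indices modulo $k$. *Girth at least five* means that there is no Berge cycle of length 2, 3 or 4.

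**Theorem 2.** A.a.s. $G^3_{n,p}$ has a subgraph of girth at least five with

- (i) $\Omega(p^{3/11}n^{17/11})$ edges, if $n^{-5/3}\le p\le n^{-5/8}$;
- (ii) at least $p^{2/13}n^{19/13-o(1)}$ edges, if $n^{-5/6}\le p\le n^{-7/11}$.

The next theorem sharpens Nie's bound. It obtains the exact constant in the star term and removes the logarithms from the term $p^{1/5}n^{3/2}$.

**Theorem 3.** For every $\varepsilon>0$ there is $C$ such that, for all $p=p(n)\in(0,1]$, a.a.s.
$$X\le\max\Big\{(1+\varepsilon)p\binom n2,\ Cp^{1/5}n^{3/2},\ Cn^{4/3}\log^2n\Big\}.$$

*Proof of Theorem 1.* Parts (a) and (b) follow from Theorem 3 and the star. Part (c) follows from Theorem 2(i), because
$$p^{3/11}n^{17/11}=pn^2\,(pn^{5/8})^{-8/11}.$$
This also refutes (1) for $5/8<x\le2/3$. For $2/3\le x<5/6$, use Theorem 2(ii) and
$$p^{2/13}n^{19/13}=n^{4/3}(pn^{5/6})^{2/13}.$$
For all other $x$, Theorem 3 matches the two elementary lower bounds. ∎

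We do not determine the exact exponent of $X$ strictly inside the interval. For $5/8<x<5/6$, our results give
$$\max\Big\{\frac{17-3x}{11},\frac{19-2x}{13}\Big\}-o(1)\le\log_nX\le\frac32-\frac x5+o(1).$$
The two sides agree at both endpoints and differ by at most $1/170+o(1)$ in between.

There is also a consequence for the largest subgraph of $G^3_{n,p}$ of girth at least five. For $p\ge n^{-2/3}$ its size was known to lie between $p^{1/4}n^{3/2-o(1)}$ and $p^{1/5}n^{3/2+o(1)}$, by [18] and [11] respectively. Theorems 2 and 3 show that at $p=n^{-5/8}$ it is $\Theta(p^{1/5}n^{3/2})$.

## 2. From graphs to random 3-graphs

Call a graph $\Gamma$ an *$(M,E,s,K)$-graph*, where $s,K\ge1$, if:

- it has $M$ vertices, $E$ edges and at most $KE$ four-cycles;
- it has a family $\mathcal T$ of triangles such that each edge lies in exactly $s$ members of $\mathcal T$.

The next lemma adapts the random blow-up arguments of [8, 18] to base graphs that contain 4-cycles.

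**Lemma 4.** Suppose an $(M,E,s,K)$-graph exists with $M\le n$. Put
$$b=\lfloor n/M\rfloor,\qquad \kappa=\min\{1,\ psb^2,\ (b/K)^{1/3}\}.$$
If $\kappa bE\to\infty$, then a.a.s. $G^3_{n,p}$ has a subgraph of girth at least five with $\Omega(\kappa bE)$ edges.

*Proof.* Assign disjoint $b$-subsets of $[n]$ to the vertices of $\Gamma$, and project each subset to its vertex. Call a triple *admissible* if it projects onto a member of $\mathcal T$. There are $Esb^3/3$ admissible triples. A pair lies in $sb$ of them if it projects onto an edge of $\Gamma$, and in none otherwise.

Let $R$ contain each admissible triple independently with probability $\pi=\kappa/(10sb^2)$. Since $\pi\le p$, we may couple $R$ as a subgraph of $G=G^3_{n,p}$. Its expected size is $\mu=\kappa bE/30$.

Two distinct admissible triples *clash* if they share a vertex and their projections share at least two vertices. Each triple clashes with at most $6sb^2$ others. The expected number of clashing pairs in $R$ is therefore at most $3sb^2\pi\mu\le0.3\mu$.

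Let $c_k$ be the number of $k$-cycles in $\Gamma$, and let $t_f\ge1$ be the number of triangles of $\Gamma$ on the edge $f$. Two triangles on $f$ form a 4-cycle with diagonal $f$. Hence
$$\sum_f(t_f-1)^2\le2\sum_f\binom{t_f}2\le4KE.$$
Cauchy–Schwarz gives $3c_3\le E+2E\sqrt K$, so $c_3\le E\sqrt K$.

For $k=3,4$, consider Berge $k$-cycles in $R$ whose core vertices have distinct projections. Their expected number is at most
$$c_kb^k(sb\pi)^k=c_k(\kappa/10)^k\le10^{-k}\kappa bE,$$
where we used $\kappa\le1$ and $\kappa^3K\le b$. The sum over $k=3,4$ is less than $0.1\mu$.

Every other Berge cycle of length at most four contains a clash. This is clear for length two. In a Berge triangle the core vertices always have distinct projections. In a Berge 4-cycle only opposite core vertices, say $v_1,v_3$, can have the same projection, and then $e_1$ and $e_2$ clash.

Delete one edge from each clash and each cycle counted above. It follows that the maximum size $Z(G)$ of a subgraph of girth at least five satisfies $\mathbb EZ\ge\mu/2$.

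Finally, $Z(G)-Z(G-e)\in\{0,1\}$, and this difference vanishes for all $e$ outside a fixed optimal subgraph. The Efron–Stein inequality gives
$$\operatorname{Var}Z\le\mathbb E\sum_e\big(Z(G)-Z(G-e)\big)^2\le\mathbb EZ.$$
Chebyshev's inequality completes the proof. ∎

To see what we need, take a $d$-regular graph on about $d^2$ vertices, with $b\approx K$ and $p\approx1/(sK^2)$. Lemma 4 gives about $nd$ edges. This beats both terms in (1) when $K\ll d\ll sK$. The next two sections construct such graphs.

Both graphs are tripartite, with parts indexed by $0,1,3$. Every 4-cycle in a tripartite graph has two opposite vertices in the same part. We will also use
$$j+j'\ne2i\qquad\text{for all }i\in\{0,1,3\}\text{ and }j,j'\in\{0,1,3\}\setminus\{i\}.\tag{2}$$

## 3. The first construction

**Lemma 5.** For every prime power $q$, the set
$$Y=\{z\in\mathbb F_{q^5}:z^{q^2+1}=z^q+1\}$$
has $q^2+1$ elements, and any four distinct elements of $Y$ are affinely independent over $\mathbb F_q$.

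*Proof.* The polynomial $z^{q^2+1}-z^q-1$ has derivative $z^{q^2}$ and does not vanish at 0. It therefore has $q^2+1$ distinct roots in the algebraic closure. For a root $z$, the nonzero elements $a_i=z^{q^i}$ satisfy Lyness's recurrence $a_ia_{i+2}=1+a_{i+1}$. Thus
$$a_2=\frac{1+a_1}{a_0},\qquad a_3=\frac{1+a_0+a_1}{a_0a_1},\qquad a_4=\frac{1+a_0}{a_1},\qquad a_5=a_0.$$
So every root lies in $\mathbb F_{q^5}$, and $|Y|=q^2+1$.

Write $z'=z^{q^2}$, so that $Y$ is defined by $zz'=z^q+1$. For $w\ne0$, the condition $z+\lambda w\in Y$ is a quadratic equation in $\lambda\in\mathbb F_q$ with leading coefficient $ww'\ne0$. Hence no three points of $Y$ are collinear.

Suppose distinct $z_1,\dots,z_4\in Y$ satisfy $\sum c_iz_i=0$ and $\sum c_i=0$, with $c_i\in\mathbb F_q$ not all zero. As no three are collinear, every $c_i$ is nonzero. The defining equation gives
$$\sum c_iz_iz_i'=\Big(\sum c_iz_i\Big)^q+\sum c_i=0.$$
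Putting $w_i=z_i-z_4$, we obtain
$$\sum_{i=1}^3c_iw_i=0,\qquad\sum_{i=1}^3c_iw_iw_i'=0.$$
Eliminate $w_3$ and divide by $w_2w_2'$. With $\xi=w_1/w_2\notin\mathbb F_q$, the result is
$$c_1(c_1+c_3)\xi\xi'+c_1c_2(\xi+\xi')+c_2(c_2+c_3)=0.$$
Subtracting the image of this equation under $z\mapsto z'$ gives
$$(\xi-\xi'')\big(c_1(c_1+c_3)\xi'+c_1c_2\big)=0.$$
The first factor is nonzero because $\mathbb F_{q^4}\cap\mathbb F_{q^5}=\mathbb F_q$. The second is nonzero because $\xi'\notin\mathbb F_q$ and $c_1c_2\ne0$. This is a contradiction. ∎

Geometrically, $Y$ is the set of rational points of a twisted quintic del Pezzo surface, although we do not use this. The use of the forms $z^{q^i+1}$ to exclude short dependencies follows Dumer's work on codes [5]. The size of $Y$ is optimal up to a factor $\sqrt2+o(1)$; see [15, Proposition 3.1].

**Proposition 6.** For every prime $q>20$, with $s=\lfloor q/20\rfloor$, there is a
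$$\big(3sq^5,\ 3s^2q^5(q^2+1),\ s,\ q^2\big)\text{-graph}.$$

*Proof.* For $i\in\{0,1,3\}$, put
$$\Lambda_i=\{3si+1,\dots,3si+s\}\subset\mathbb F_q.$$
Part $i$ of the graph is $\Lambda_i\times\mathbb F_{q^5}$. A *line* is a set
$$\{(\lambda,g+\lambda z):\lambda\in\Lambda_0\cup\Lambda_1\cup\Lambda_3\},\qquad g\in\mathbb F_{q^5},\ z\in Y.$$
Join two vertices in different parts if they lie on a common line. That line is unique, so the graph is an edge-disjoint union of $q^5(q^2+1)$ copies of $K_{s,s,s}$. Let $\mathcal T$ consist of the triangles in these copies. Every edge lies in exactly $s$ of them.

We claim that every 4-cycle $v_1v_2v_3v_4$ lies on a line. Let $\lambda_h$ be the first coordinate of $v_h$, and write
$$v_{h+1}-v_h=c_h(1,z_h),\qquad c_h=\lambda_{h+1}-\lambda_h\ne0,\quad z_h\in Y.$$
Then $\sum c_h(1,z_h)=0$. By Lemma 5, the coefficients belonging to each value of $z_h$ sum to zero. If all four $z_h$ are equal, the cycle lies on a line. Otherwise the four steps form two cancelling pairs.

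Consecutive steps cannot cancel, since the vertices are distinct. So $c_1+c_3=0$, which says
$$\lambda_1+\lambda_3=\lambda_2+\lambda_4.$$
As integers, both sides lie in $[2,20s]$, so the equality holds in $\mathbb Z$. One side is a sum of two elements of the same $\Lambda_i$. The other lies in $\Lambda_j+\Lambda_{j'}$ with $j,j'\ne i$. Since $\Lambda_j+\Lambda_{j'}\subseteq3s(j+j')+[2,2s]$, we get $2i=j+j'$, contradicting (2).

The number of 4-cycles is therefore at most $(3s)^4q^5(q^2+1)=27s^2E\le q^2E$. ∎

*Proof of Theorem 2(i).* Put $\rho=(pn^2)^{1/11}$. Then $\rho\to\infty$ and $\rho\le n^{1/8}$. Choose a prime $q\in[\rho/2,\rho]$ and apply Lemma 4 to Proposition 6. We have $b=\Theta(n/q^6)$, and hence
$$psb^2=\Theta(pn^2/q^{11})=\Theta(1),\qquad b/K=\Theta(n/q^8)=\Omega(1).$$
Thus $\kappa=\Theta(1)$ and $\kappa bE=\Theta(nq^3)=\Theta(p^{3/11}n^{17/11})$. ∎

## 4. The second construction

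Theorem 2(i) beats $n^{4/3}$ only when $p\gg n^{-7/9}$. To reach $n^{-5/6}$ we use a family with a second parameter.

Let $\ell$ be a large prime, and let $k,q$ be powers of $\ell$ with $\ell\le k\le q$. Write $F=\mathbb F_{q^2}$, $\bar x=x^q$ and $\operatorname{Tr}x=x+\bar x$. Fix a nonsquare $c\in F$ and an $\mathbb F_\ell$-linear map $L:\mathbb F_q\to\mathbb F_q$ with $|\ker L|=k$.

Put $V=F^2$ and $W=\mathbb F_q\times\mathbb F_q\times F$. Define a symmetric $\mathbb F_\ell$-bilinear map $V\times V\to W$ by
$$(x_1,y_1)*(x_2,y_2)=\Big(\operatorname{Tr}(x_1\bar x_2),\ \ \operatorname{Tr}(cx_1x_2)+L\big(\operatorname{Tr}(y_1\bar y_2)\big),\ \ x_1y_2+x_2y_1\Big).$$

**Lemma 7.** If $u,v\in V$ are nonzero and $u*v=0$, then $u,v\in\{0\}\times F$. There are at most $q^3k$ such pairs. The equation $w*w=0$ has exactly
$$s=1+(q+1)(k-1)$$
solutions.

*Proof.* Write $u=(x_1,y_1)$ and $v=(x_2,y_2)$. If $x_1=0$, then $y_1\ne0$, and the third coordinate gives $x_2=0$. The converse holds by symmetry.

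Suppose then that $x_1,x_2\ne0$, and write $x_2=\lambda x_1$. The first coordinate gives $\operatorname{Tr}\lambda=0$, and the third gives $y_2=-\lambda y_1$. Therefore
$$\operatorname{Tr}(y_1\bar y_2)=-y_1\bar y_1\operatorname{Tr}\lambda=0.$$
The term involving $L$ vanishes, and the second coordinate becomes
$$\lambda\big(cx_1^2-\overline{cx_1^2}\big)=0.$$
Thus $cx_1^2\in\mathbb F_q^*$. Every element of $\mathbb F_q$ is a square in $F$, so this contradicts the choice of $c$.

When $x_1=x_2=0$, the equation $u*v=0$ says that $\operatorname{Tr}(y_1\bar y_2)\in\ker L$. For each $y_1\ne0$ this has $qk$ solutions $y_2$, which gives the first count. The second follows because $y\mapsto2y\bar y$ takes each value in $\mathbb F_q^*$ exactly $q+1$ times. ∎

We turn this into a graph using Ruzsa's idea of restricting a parabola to a Behrend set [17]. Behrend's construction [4] gives a set $A_0\subseteq\{1,\dots,\lfloor\ell/7\rfloor\}$ of size $\ell^{1-o(1)}$ in which every equation
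$$a_1x_1+a_2x_2+a_3x_3=0,\qquad a_i\in\mathbb Z,\quad0<|a_i|\le6,\quad a_1+a_2+a_3=0,\tag{3}$$
has only constant solutions. Since $A_0\subseteq[1,\ell/7]$, the same is true modulo $\ell$. Taking a Cartesian power with respect to an $\mathbb F_\ell$-basis of $F$ gives a set $A\subseteq F$ with the same property. Its size is $q^{2-o(1)}$ as $\ell\to\infty$, uniformly in $q$.

**Proposition 8.** With $s$ as in Lemma 7, there is a $\big(3q^8,\ 3q^{10}|A|,\ s,\ K\big)$-graph with $K=O(q^3k)$.

*Proof.* Each part is a copy of $V\times W$. Put $P(z)=(z,z*z)$. For distinct $i,j\in\{0,1,3\}$, join $g$ in part $i$ to
$$g+(j-i)P(z)$$
in part $j$, for every $z\in A\times F$. This rule is symmetric in $i$ and $j$, and each edge determines its *label* $z$. The numbers of vertices and edges are as claimed.

*Triangles.* Labels $z_{01},z_{13},z_{03}$ close up to a triangle exactly when
$$P(z_{01})+2P(z_{13})=3P(z_{03}).$$
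The $V$-coordinate says that these labels have the form $z+2w,\ z-w,\ z$. The $W$-coordinate then says $6\,w*w=0$. All $s$ solutions $w$ lie in $\{0\}\times F$, so adding their multiples preserves $A\times F$. Any one edge and any such $w$ therefore determine a unique triangle. Hence each edge lies in exactly $s$ triangles.

*Four-cycles.* Consider a 4-cycle with opposite vertices $g,g'$ in part $i$ and its other vertices in parts $j,j'$. Put $\alpha=j-i$ and $\beta=j'-i$. Let the two paths from $g$ to $g'$ have labels $z_1,z_2$ and $z_3,z_4$. Then
$$g'-g=\alpha\big(P(z_1)-P(z_2)\big)=\beta\big(P(z_3)-P(z_4)\big).$$
Set
$$u=\alpha(z_1-z_2)=\beta(z_3-z_4)\ne0,\qquad v=z_1+z_2-z_3-z_4.$$
By symmetry of $*$, the $W$-coordinate gives $u*v=0$. The cycle is determined by $(i,j,j',g,z_1)$, for which there are $O(E)$ choices, together with $(u,v)$.

If $v\ne0$, Lemma 7 leaves at most $q^3k$ choices for $(u,v)$. If $v=0$, then
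$$2\beta z_3=(\beta+\alpha)z_1+(\beta-\alpha)z_2.$$
Here $\alpha\ne\beta$, since otherwise $z_3=z_1$ and the two paths coincide. Also $\alpha+\beta\ne0$ by (2). The first coordinates of $z_1,z_2,z_3$ lie in $A$ and satisfy an equation of the form (3), so they are equal. Thus $u\in\{0\}\times F$, which leaves at most $q^2$ choices. ∎

*Proof of Theorem 2(ii).* Put $\rho=(pn^3)^{1/26}$. The range of $p$ gives $n^{1/12}\le\rho\le n^{1/11}$, and hence $1\le n\rho^{-11}\le\rho$.

Choose a prime $\ell=\Theta(\log n)$. Let $q$ and $k$ be the smallest powers of $\ell$ strictly greater than $\rho$ and $n\rho^{-11}$, respectively. Then $\ell\le k\le q$, and $3q^8\le n$ for large $n$. Apply Lemma 4 to Proposition 8. Up to factors $n^{o(1)}$, the parameters are
$$E=\rho^{12},\qquad s=n\rho^{-10},\qquad b=K=n\rho^{-8}.$$
Both $psb^2$ and $b/K$ are therefore $n^{o(1)}$. We obtain
$$\kappa bE\ge n^{1-o(1)}\rho^4=p^{2/13}n^{19/13-o(1)}.\qquad∎$$

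## 5. Balanced supersaturation

For the upper bound we need many well-distributed copies of $C_4^3$, starting just above the extremal number and with no logarithmic loss. Define
$$B(t)=\max\{n^{11/8}t^{-1/4},\ n^{4/3}\}.$$

**Proposition 9.** Fix $\varepsilon>0$ and let $n$ be large. Let $H$ be a 3-graph on $[n]$ with $tn^2$ edges, where $t\ge1/2+\varepsilon$. There is a random copy $\mathbf C$ of $C_4^3$ in $H$ such that, for every set $J$ of $j$ edges with $1\le j\le4$,
$$\Pr(J\subseteq\mathbf C)=O_\varepsilon\big(B(t)^{j-1}e(H)^{-j}\big).\tag{4}$$

The proof follows Nie's codegree dichotomy [11, 12], with a random form of the greedy expansion of Balogh, Narayanan and Skokan [3]. For bounded codegrees we use the canonical colouring method of [7]. Balanced supersaturation just above the extremal number was developed for counting problems by Jiang and Longbrake [6] and by Balogh, Garcia and Methuku [1]; the latter also use the method of [7].

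We need two known results.

**Fact A** (Morris and Saxton [8, Theorem 1.5]). If an $n$-vertex graph has $e=kn^{3/2}$ edges, with $k$ at least a large absolute constant, then it has a family of $\Omega(k^4n^2)$ four-cycles in which any $j$ edges lie in $O(k^{5-2j}n^{1/2})$ members, for $1\le j\le3$.

Consequently, for $1\le j\le4$, a uniform member of this family contains $j$ given edges with probability
$$O\big(\max\{n^3/e,\ n^{4/3}\}^{j-1}e^{-j}\big).\tag{5}$$

**Fact B** (bipartite canonical Ramsey theorem [16]). For every $h$ there is $m$ such that every edge-colouring of $K_{m,m}$ has a *canonical* $K_{h,h}$. This means that the colour of $xy$ is constant, or is an injective function of $x$, of $y$, or of the pair $(x,y)$.

*Proof of Proposition 9.* Write $B=B(t)$ and $D=Bt/n$. Then $D\ge t^{3/4}n^{3/8}\to\infty$. The inequality $B^8\ge n^{11}t^{-2}$ is equivalent to
$$D^{-5/3}\le B/e(H).\tag{6}$$

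While some pair lies in at least one and at most $D$ remaining triples, remove those triples and say that the pair *owns* them. Let $w(f)\le D$ be the number of triples owned by the pair $f$, and let $H_0$ be what remains.

Pairs with $w(f)=1$ own at most $n^2/2\le e(H)/(1+2\varepsilon)$ triples. So, for some $\eta=\eta(\varepsilon)>0$, one of the following cases holds.

**Case 1: $e(H_0)\ge\eta e(H)$.**

Every pair covered by $H_0$ has codegree $d(\cdot)>D$ in $H_0$. Choose a uniform ordered edge $abc$ of $H_0$. Choose $a'$ uniformly subject to $a'bc\in H_0$. Then extend each of $ab,ac,a'b,a'c$ to an edge of $H_0$ by an independent uniform third vertex. Each outcome has probability
$$\frac1{6e(H_0)\,d(bc)\,d(ab)\,d(ac)\,d(a'b)\,d(a'c)}.$$

This formula shows that the same distribution can be generated from any one of the six triples. We choose that triple as a uniform ordered edge, and then add the other five vertices one at a time, each as a uniform extension of a pair already chosen. So prescribing the values of $v$ vertices, including all vertices of one triple, has probability at most $D^{3-v}/e(H_0)$.

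The eight vertices are distinct with probability $1-O(1/D)$. Condition on this event, and let $\mathbf C$ consist of the last four triples. Any $j=1,2,3,4$ edges of $C_4^3$ span at least $3,5,7,8$ vertices respectively, hence at least $3+5(j-1)/3$. Summing over the $O(1)$ possible positions of $J$ gives
$$\Pr(J\subseteq\mathbf C)=O_\varepsilon\big(D^{-5(j-1)/3}/e(H)\big).$$
Now (4) follows from (6).

**Case 2: pairs with $w(f)\ge10$ own $N\ge\eta e(H)$ triples.**

Form a random graph $R$ by including each such pair $f$ independently with probability $w(f)/D$. Its expected size is
$$N/D\ge\eta n^3/B=\Omega_\varepsilon(n^{13/8}).$$
Condition on $e(R)\ge N/(2D)$, an event of probability at least $1/2$. Then choose a 4-cycle of $R$ using Fact A.

Under the conditioning, a set $J'$ of $j$ pairs lies in $R$ with probability at most $2\prod_{f\in J'}(w(f)/D)$. Also $n^3/e(R)=O_\varepsilon(B)$. By (5), the chosen cycle contains $J'$ with probability
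$$O_\varepsilon\Big(B^{j-1}N^{-j}\prod_{f\in J'}w(f)\Big).\tag{7}$$

Extend the four pairs of the cycle in turn. For each pair $f$, choose uniformly a triple owned by $f$ whose third vertex has not yet been used. At most five third vertices are forbidden, so each choice has conditional probability at most $2/w(f)$. The result is a copy $\mathbf C$ of $C_4^3$.

Each triple has at most one owner. Thus $J\subseteq\mathbf C$ requires that the owners of $J$ be $j$ distinct pairs of the cycle, each extended in the prescribed way. Multiplying (7) by $\prod_f2/w(f)$ proves (4).

**Case 3: pairs with $2\le w(f)\le9$ own at least $\eta e(H)$ triples.**

Now $e(H)=O_\varepsilon(n^2)$, and there are $\Omega_\varepsilon(n^2)$ such pairs. For each, choose distinct vertices $c_1(f),c_2(f)$ such that $f$ owns the triples
$$[f]_i=f\cup\{c_i(f)\},\qquad i=1,2.$$
A random partition of $[n]$ yields disjoint sets $U,U',Z_1,Z_2$ and a bipartite graph $R$ of $\Omega_\varepsilon(n^2)$ such pairs between $U$ and $U'$, with $c_i(f)\in Z_i$ for every $f\in R$.

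We claim that, for a sufficiently large absolute constant $m$, the edges of any $K_{m,m}\subseteq R$ own a copy of $C_4^3$. Applying Fact B twice gives a $K_{4,4}$, with sides $x_1,\dots,x_4$ and $y_1,\dots,y_4$, on which both $c_1$ and $c_2$ are canonical.

- If neither colouring is constant, each gives different colours to disjoint edges. Take $[x_1y_1]_1,\ [x_1y_2]_2,\ [x_2y_2]_1,\ [x_2y_1]_2$.
- If exactly one is constant, say $c_2$, we may exchange the sides if necessary so that $c_1(x_1y_1)\ne c_1(x_2y_1)$. Take $[x_1y_1]_1,\ [x_1y_2]_2,\ [x_2y_3]_2,\ [x_2y_1]_1$.
- If both are constant, take $[x_1y_1]_1,\ [x_1y_2]_2,\ [x_2y_3]_2,\ [x_2y_4]_1$.

In each case the four triples, in the order listed, form a linear cycle. This proves the claim.

By the standard convexity count, $R$ contains $\Omega_\varepsilon(n^{2m})$ copies of $K_{m,m}$. Choose one uniformly, and let $\mathbf C$ be a cycle supplied by the claim. If $J\subseteq\mathbf C$, the owners of $J$ are $j$ distinct edges of this bipartite graph. For $j=1,2,3,4$ they span at least $2,3,4,4$ vertices respectively, hence at least $2+2(j-1)/3$. Therefore
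$$\Pr(J\subseteq\mathbf C)=O_\varepsilon\big(n^{-2-2(j-1)/3}\big)=O_\varepsilon\big(n^{4(j-1)/3}e(H)^{-j}\big).$$
Since $B\ge n^{4/3}$, this proves (4). ∎

## 6. Proof of Theorem 3

We use the container lemma of Balogh, Morris and Samotij, which allows multiple edges.

**Fact C** ([2, Proposition 3.1]). For every $a>0$ there is $\delta\in(0,1)$ with the following property. Let $\mathcal H$ be a nonempty 4-uniform multihypergraph on $N$ vertices, and let $0<\tau<1$. Suppose every $j$ vertices lie in at most $a\tau^{j-1}e(\mathcal H)/N$ edges, for $1\le j\le4$. Then there is a function $f$ such that every independent set $I$ has a subset $S$ with
$$|S|\le3\tau N,\qquad I\subseteq S\cup f(S),\qquad|f(S)|\le(1-\delta)N.$$

Fix $0<\varepsilon<1$. We may take the probabilities in Proposition 9 to be rational, at the cost of doubling the implied constant. Clearing denominators gives a multihypergraph on $E(H)$ to which Fact C applies with $\tau=B(t)/e(H)$ and some $\delta=\delta(\varepsilon)$. For each $H$, fix the resulting function $f_H$.

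Let $C=C(\varepsilon)\ge1$ be large, and set
$$\mu=\max\{(1/2+\varepsilon)pn^2,\ Cp^{1/5}n^{3/2},\ Cn^{4/3}\log^2n\},\qquad T=\frac{\mu}{pn^2}.$$
It suffices to prove that $X\le(1+2\varepsilon)\mu$ a.a.s. and then rescale $\varepsilon$.

**The container tree.** Let $I$ be a $C_4^3$-free 3-graph on $[n]$, and let $H_0$ be the complete 3-graph. While $e(H_i)=t_in^2$ with $t_i>T$, apply Fact C to $I\cap H_i$. This gives $S_i\subseteq I\cap H_i$ with $|S_i|\le3B(t_i)$. Put $H_{i+1}=f_{H_i}(S_i)\setminus S_i$.

Since $t_{i+1}\le(1-\delta)t_i$, the process stops after $O_\varepsilon(\log n)$ steps, at a 3-graph $H^*$. With $S=\bigcup S_i$, we have
$$S\subseteq I\subseteq S\cup H^*,\qquad e(H^*)\le Tn^2.$$
The sets $S_i$ and $H^*$ are pairwise disjoint, and each $H_i$ is determined by $S_0,\dots,S_{i-1}$. The sequences that arise as $I$ varies form a rooted tree, whose leaves determine the pairs $(S,H^*)$.

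**Weighting the tree.** Put
$$\lambda(t)=\frac{12}{\delta\varepsilon^2}\Big(\frac tT\Big)^2,\qquad\Phi(t)=3B(t)\log\lambda(t)+\frac{ptn^2}{\lambda(t)}.$$
At a node with 3-graph $H$ of size $tn^2$, where $t>T$,
$$\sum_{S'\subseteq H,\ |S'|\le3B(t)}p^{|S'|}\le\lambda(t)^{3B(t)}\Big(1+\frac p{\lambda(t)}\Big)^{tn^2}\le e^{\Phi(t)}.\tag{8}$$

Along any branch the numbers $t_i>T$ decrease geometrically. Thus $\sum_iT/t_i\le1/\delta$, and so
$$\sum_i\frac{pt_in^2}{\lambda(t_i)}\le\frac{\varepsilon^2\mu}{12}.$$
For the same reason,
$$\sum_i3B(t_i)\log\lambda(t_i)=O_\varepsilon\big(n^{11/8}T^{-1/4}+n^{4/3}\log^2n\big).$$
Since $T\ge p^{-4/5}n^{-1/2}$, we have $n^{11/8}T^{-1/4}\le p^{1/5}n^{3/2}$. The last sum is therefore $O_\varepsilon(\mu/C)$, which is at most $\varepsilon^2\mu/12$ when $C$ is large.

It follows that every branch satisfies $|S|\le\varepsilon\mu$ and $\sum_i\Phi(t_i)\le\varepsilon^2\mu/6$. By (8), the weights $p^{|S'|}e^{-\Phi(t)}$ of the children of any node sum to at most 1. The products of these weights along the branches also sum to at most 1. Hence
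$$\sum_{\text{leaves}}p^{|S|}\le e^{\varepsilon^2\mu/6}.$$

**The union bound.** If $X>(1+2\varepsilon)\mu$, then some leaf satisfies
$$S\subseteq G^3_{n,p}\qquad\text{and}\qquad e(H^*\cap G^3_{n,p})>(1+\varepsilon)\mu.$$
These events are independent, because $S$ and $H^*$ are disjoint. As $p\,e(H^*)\le\mu$, Chernoff's bound shows that the second has probability at most $e^{-\varepsilon^2\mu/3}$. Therefore
$$\Pr\big(X>(1+2\varepsilon)\mu\big)\le e^{-\varepsilon^2\mu/3}\sum_{\text{leaves}}p^{|S|}\le e^{-\varepsilon^2\mu/6}=o(1).\qquad∎$$
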